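\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\rC}{\widetilde{\mathcal C}}
\newcommand{\rKh}{\widetilde{Kh}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\title[The Khovanov width of alternating virtual links]{Loops in Tait graphs and the Khovanov width of alternating virtual links}
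\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Khovanov homology of a connected alternating virtual link diagram of genus $g$ is known to lie on $g+2$ diagonal lines. We show that it vanishes on the first $\nu(G)$ and the last $\nu(G^*)$ of these lines, where $G$ and $G^*$ are the Tait graphs and $\nu$ is a combinatorial quantity that compares loops with the cycles crossing them. This also sharpens the Turaev genus bound on the homological width of a classical link, and the gain can be arbitrarily large.

The new bound is attained for all possible values of $g$, $\nu(G)$ and $\nu(G^*)$. For a class of twisted links it gives an exact formula for the width in terms of a covering problem for graphs. As an application, we show that computing the width of Khovanov homology is NP-hard.
\end{abstract}

\maketitle

\section*{Introduction}

Lee \cite{Lee} showed that the Khovanov homology \cite{Kho00} of a non-split alternating classical link occupies two diagonals. Karimi \cite{Karimi} extended this to a connected alternating virtual diagram $D$ of genus $g$. Such a diagram has two signatures, with $\sigma_\xi=\sigma_{\xi^*}+2g$, and his theorem places $Kh^{i,j}(D)$ on the $g+2$ lines
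\begin{equation}\label{lines}
j=2i-\sigma_{\xi^*}+1-2k,\qquad 0\le k\le g+1 .
\end{equation}
He also observed that every checkerboard colorable diagram, and so every classical one, has the Khovanov homology of an alternating virtual diagram. His theorem therefore contains the Turaev genus bound on the homological width, due to Manturov \cite{Man05} and to Champanerkar, Kofman and Stoltzfus \cite{CKS}. Dasbach and Lowrance \cite{DL} proved the corresponding bound for ribbon graphs.

To our knowledge, $g+2$ is the best general upper bound on the width in the literature. It is attained by adequate diagrams, whose Tait graphs have no loops \cite{Kho03,Abe,DL}. Sharper results are known for particular families, such as quasi-alternating links \cite{MO} and closed 3-braids \cite{Low}. Here we use the loops to improve the bound for arbitrary diagrams.

Let $G$ be a graph cellularly embedded in a closed oriented surface, and let $\La$ be a set of loops of $G$, no two of which cross. For a set $H$ of edges outside $\La$, let $\La(H)$ consist of the loops in $\La$ that are crossed by some cycle of $H$. We define the \emph{loop index} of $G$ by
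\[
\nu(G)=\max_{\La(K)=\La}\ \min\big\{\,b_1(H)-g(H)\ :\ |\La\sm\La(H)|\le|K\sm H|\,\big\}.
\]
The maximum is over $\La$ and $K$, the minimum is over $H$, and $b_1(H)$ and $g(H)$ are the first Betti number and genus of a regular neighborhood of $H$. Roughly, $\nu(G)$ is large when a small number of edges crosses many loops, but many independent cycles are needed to do so.

\begin{main}
Let $D$ be a connected alternating virtual link diagram of genus $g$, and let $G$ and $G^*$ be its all-$0$ and all-$1$ Tait graphs. With coefficients in $\ZZ$ or in any field, $Kh^{i,j}(D)$ vanishes off the $g+2-\nu(G)-\nu(G^*)$ lines
\[
j=2i-\sigma_{\xi^*}+1-2k,\qquad \nu(G)\le k\le g+1-\nu(G^*).
\]
\end{main}

This is Theorem \ref{thm-main}. Since $\nu\geq0$, it contains Karimi's theorem, and it narrows his bounds on the Rasmussen invariant by the same amounts. For classical knots it can be smaller, by any given amount, than the Turaev genus bound minimized over all diagrams (Example \ref{ex-pretzel}).

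We prove three sharpness statements. First, for all $a,b\ge0$ with $a+b\le g$, there is a diagram with $\nu(G)=a$ and $\nu(G^*)=b$ on which both of the remaining extreme lines are occupied (Example \ref{ex-all}). Second, the line $k=0$ is empty as soon as one cycle $C$ of $G-\La$ has $|C|<|\La(C)|$, while it is occupied if all such cycles have $|C|\ge|\La(C)|+2$ (Theorem \ref{thm-first}). Third, the bound is an equality for a class of classical links with long twists, where $\nu(G)$ is the least Betti number of a bridgeless subgraph containing a given forest (Theorem \ref{thm-exact}). It follows that computing the width is NP-hard (Corollary \ref{cor-NP}). The known hardness of Khovanov homology comes from the Jones polynomial \cite{JVW,KS}, and holds already for alternating links, whose width is two.

The comparison of lengths with crossing numbers is modeled on the pretzel links $P(p_1,\dots,p_n,-q)$, which are quasi-alternating when $q>\min p_i$ \cite{CK-twist,Greene}. A condition in the opposite direction, for a single twist region, appears in C.~Lee's work on colored Jones polynomials \cite{CLee}. Our proof resolves crossings one at a time, as in \cite{Lee} and in the spanning tree models \cite{CK-tree,Wehrli}. The new ingredient is a rule for choosing the next crossing, under which the process ends at diagrams where Reidemeister II cancellations take place.

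Section \ref{sec-basic} contains the graph theory. Section \ref{sec-signed} develops Khovanov homology for signed ribbon graphs. We prove the main theorem in Section \ref{sec-main} and the sharpness statements in Section \ref{sec-sharp}.

\section{Basic Notions}\label{sec-basic}

In this section we fix notation for ribbon graphs and define the loop index.

\subsection*{Ribbon graphs}
A \emph{ribbon graph} $\Ga$ is an oriented surface built from vertex disks and edge bands. We write $v$ for the number of vertices and $E$ for the set of edges. A subset $S\subset E$ is called a \emph{state}, and is identified with the spanning ribbon subgraph it determines. The components of $\partial S$ are the \emph{circles} of $S$. Put
\[
\la(S)=b_1(S)-g(S)=\tfrac12\big(|S|+|\partial S|-v\big),
\]
where the second equality is Euler's formula. Adding an edge to $S$ changes $|\partial S|$ by $\pm1$, so it raises $\la$ by $0$ or $1$. Since $2g(S)\le b_1(S)$, we have $\la(S)=0$ exactly when $S$ is a forest.

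For disjoint $A,B\subset E$, the ribbon graph $\Ga'=(\Ga-A)/B$ is obtained by deleting $A$ and replacing the surface $B$ with disks bounded by $\partial B$. Contracting a non-loop edge has its usual meaning. Contracting a loop removes it and splits its vertex in two, and the loop is \emph{separating} if this increases the number of components. A state $S$ of $\Ga'$ has the same circles as the state $S\cup B$ of $\Ga$, so
\begin{equation}\label{additive}
\la_\Ga(S\cup B)=\la_{\Ga'}(S)+\la_\Ga(B).
\end{equation}

A ribbon graph is \emph{signed} if a partition $E=E_+\sqcup E_-$ is given. The \emph{weight} of $S$ is $w(S)=|S\cap E_+|-|S\cap E_-|$. We regard an unsigned graph as having only positive edges.

\subsection*{Series classes}
A \emph{cycle} is a simple closed path, and an \emph{even set} is an edge-disjoint union of cycles. The even sets form a vector space over $\ZZ/2$. Let $S^\circ$ be the union of the cycles contained in $S$, and call $S$ \emph{bridgeless} if $S=S^\circ$. Two edges of $E^\circ$ are \emph{in series} if they belong to the same even sets. This divides $E^\circ$ into \emph{series classes}; bridges belong to no class. Distinct nonzero linear functionals over $\ZZ/2$ are independent, so for an edge $f$ in the class $\alpha$ we have
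\begin{equation}\label{remove}
(E\sm f)^\circ=E^\circ\sm\alpha .
\end{equation}

\begin{lemma}\label{lem-minor}
Let $\Ga'=(\Ga-A)/B$.
\begin{enumerate}
\item[(a)] An edge of $\Ga'$ that is a bridge of $\Ga$ is a bridge of $\Ga'$.
\item[(b)] Each series class of $\Ga'$ is a disjoint union of sets $\alpha\sm(A\cup B)$, where $\alpha$ is a series class of $\Ga$.
\item[(c)] If $U'$ is bridgeless in $\Ga'$, then $U'\subset(U'\cup B)^\circ$ in $\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements follow from the fact that every even set of $\Ga'$ has the form $Z\sm B$, with $Z$ an even set of $\Ga$ disjoint from $A$. This can be checked one edge at a time. It is standard for a deletion and for the contraction of a non-loop. For the contraction of a loop, note that an even set stays even when two vertices are identified.
\end{proof}

\begin{lemma}\label{lem-two}
Let $\Ga$ be a connected bridgeless signed graph with at least one edge, and let $y_0$ be a vertex. If every series class contains edges of both signs, then some vertex $y\ne y_0$ has degree two and meets edges of opposite signs.
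\end{lemma}

\begin{proof}
Let $\alpha$ be a class and $e\in\alpha$. By \eqref{remove}, the bridges of $\Ga-e$ are the edges of $\alpha\sm e$, and they all lie on a cycle through $e$. Hence $\Ga-\alpha$ has $|\alpha|$ components, which $\alpha$ joins in a cyclic order. Call such a component \emph{mixed} if the two edges of $\alpha$ that meet it have opposite signs. Every class has at least two mixed components.

Over all classes $\alpha$, choose a mixed component $Y$ that misses $y_0$ and has as few vertices as possible. Suppose $Y$ has an edge $f$. By \eqref{remove}, $f$ lies on a cycle avoiding $\alpha$, so the class $\beta$ of $f$ is contained in $Y$. The edges outside $Y$ form a connected subgraph, which contains $y_0$, all other vertices outside $Y$, and at least one vertex of $Y$. It lies in a single component of $\Ga-\beta$. Any other mixed component of $\beta$ is smaller than $Y$, a contradiction. Thus $Y$ is a single vertex with no edges, as required.
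\end{proof}

\subsection*{Tait graphs and the loop index}
A connected alternating virtual diagram $D$ of genus $g$ is cellularly embedded in a closed oriented surface of genus $g$. Its regions can be checkerboard colored, and the regions of one color are bounded by the circles of the all-$0$ state. The \emph{all-$0$ Tait graph} $G$ has these regions as vertices and the crossings as edges. Its dual $G^*$ is the \emph{all-$1$ Tait graph}. Giving the $1$-smoothing to the crossings in $H\subset E$ and the $0$-smoothing to the others produces the circles $\partial H$. Every connected ribbon graph is the graph $G$ of some $D$. If $D$ has $n_\pm$ positive and negative crossings, then its signatures are
\begin{equation}\label{signature}
\sigma_{\xi^*}=v(G)-1-n_+,\qquad \sigma_\xi=\sigma_{\xi^*}+2g;
\end{equation}
see \cite{Karimi}. We use nothing else about them.

A cycle $C$ \emph{crosses} a loop $e\notin C$ if their mod $2$ intersection number is $1$. This means that $C$ passes through the vertex of $e$ from one side of $e$ to the other. Let $\La$ be a set of pairwise non-crossing loops. For $H\subset E\sm\La$, let $\La(H)$ be the set of loops in $\La$ that are crossed by a cycle of $H$.

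\begin{definition}
The pair $(\La,K)$, with $K\subset E\sm\La$, is \emph{admissible} if $\La(K)=\La$. For such a pair let
\[
\nu(\La,K)=\min\big\{\la(H)\ :\ H\subset E\sm\La,\ \ |\La\sm\La(H)|\le|K\sm H|\big\}.
\]
The \emph{loop index} $\nu(G)$ is the maximum of $\nu(\La,K)$ over all admissible pairs.
\end{definition}

The set $H=K$ always satisfies the constraint, and $(\emptyset,\emptyset)$ is admissible. Thus $\nu(G)$ is a nonnegative integer.

\begin{example}\label{ex-short}
Suppose a cycle $C$ of $G-\La$ has $|C|<|\La(C)|$. The pair $(\La(C),C)$ is admissible. A forest $H$ crosses no loop, so it violates the constraint for this pair. Hence $\nu(G)\ge1$.
\end{example}

\subsection*{Cutting along loops}
For each $e\in\La$, draw a strip across its vertex disk joining the two arcs where $e$ is attached. The strips can be taken disjoint, because the loops do not cross. Discard the bands of $\La$, and regard the strips as negative edges and the remaining pieces of the disks as vertices. The edges of $E\sm\La$ stay positive. We denote the resulting signed ribbon graph by $G^\La$, and label each strip by its loop. This is a special case of Chmutov's partial duality \cite{Chmutov}.

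\begin{lemma}\label{lem-cut}
Let $\Ga=G^\La$. Then $\La$ is a forest in $\Ga$, and $\Ga/\La=G-\La$. Each state $H$ of $G$ has the same circles as the state $H\triangle\La$ of $\Ga$. For $H\subset E\sm\La$,
\[
\la_G(H)=\la_\Ga(H\cup\La)\qquad\text{and}\qquad \La(H)=\La\cap(H\cup\La)^\circ,
\]
where the last set is computed in $\Ga$.
\end{lemma}

\begin{proof}
The first statement is clear. Removing a strip and attaching the corresponding band perform the same surgery on the boundary, which proves the second. The formula for $\la$ follows from \eqref{additive}. Finally, each cycle $C$ of $G-\La$ lifts to a unique even set of $\Ga$, namely $C\cup\La(C)$, and the lifts of the cycles in $H$ span the even subsets of $H\cup\La$.
\end{proof}

Conversely, any signed ribbon graph whose negative edges form a forest equals $G^{\La}$ for some $G$, with $\La=E_-$. Suppose such a graph $\Ga$ is connected and plane. Then it is the signed Tait graph of a classical diagram, and $G$ is the all-$0$ graph of that diagram on its Turaev surface. The vertices of $G$ and $G^*$ correspond to the circles of $E_-$ and $E_+$, so Euler's formula gives
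\begin{equation}\label{genus}
g(G)=b_1(E)-b_1(E_+),
\end{equation}
with Betti numbers taken in $\Ga$.

\section{Khovanov Homology for Signed Ribbon Graphs}\label{sec-signed}

In this section we set up the chain complex and prove two vanishing results for it. We work over an arbitrary field $\FF$.

\subsection*{The complex}
Let $V=\FF[X]/(X^2)$, with its usual product and the coproduct $\Delta(a)=a\otimes X+Xa\otimes1$. For a signed ribbon graph $\Ga$, put $\cC(\Ga)=\bigoplus_{S\subset E}V^{\otimes|\partial S|}$. The differential is a sum of merge and split maps, with the usual cube signs. There is one map for each way of adding a positive edge to $S$ or removing a negative edge from $S$.

A generator is a state $S$ with each circle labeled $1$ or $X$. Let $p$ be the number of labels $1$ minus the number of labels $X$. The \emph{degree} and \emph{level} of the generator are
\[
d=w(S),\qquad \ell=|E_-\sm S|+\tfrac12\big(|S|-v-p\big).
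\]
The differential raises both by one. Fix a base point on the boundary of a vertex, away from the edges. The generators in which its circle is labeled $X$ span the \emph{reduced} subcomplex $\rC(\Ga)$. We write $\rKh^d_k(\Ga)$ for its homology in degree $d$ and level $k$, and $\rKh_k(\Ga)$ for the sum over $d$. By Lemma \ref{lem-cut},
\begin{equation}\label{same}
\rKh^{\,d+|\La|}_k(G)\cong\rKh^d_k(G^\La).
\end{equation}

Let $G$ be the all-$0$ Tait graph of $D$. Then $\cC(G)$ is the ribbon graph complex of \cite{DL}, and it computes $Kh(D)$, with $i=d-n_-$ and $j=d+p+n_+-2n_-$. See \cite{Man07} and \cite[\S5]{DL}, and see \cite{Nikonov} for the agreement of Manturov's theory with Tubbenhauer's, which is used in \cite{Karimi}. By \eqref{signature}, a generator of level $\ell$ has $j-2i=-\sigma_{\xi^*}-1-2\ell$. For any integer $k$, we call the line with the equation in \eqref{lines} \emph{line $k$}. It corresponds to level $k-1$.

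\begin{lemma}[cf.~\cite{Kho03}]\label{lem-kappa}
Let $\kappa(G)$ be the least $k$ with $\rKh_k(G)\ne0$. The first line occupied by $Kh(D;\FF)$ is line $\kappa(G)$, and the last is line $g+1-\kappa(G^*)$.
\end{lemma}

\begin{proof}
The homology is nonzero because the Jones polynomial is. Write $\kappa=\kappa(G)$. The quotient $\cC(G)/\rC(G)$ is a copy of $\rC(G)$ with levels lowered by one, so $\cC(G)$ has no homology below level $\kappa-1$. The connecting map sends $\rKh^d_\kappa(G)$ to $\rKh^{d+1}_\kappa(G)$. It is zero for the largest $d$ with $\rKh^d_\kappa(G)\neq0$, so $\cC(G)$ does have homology in level $\kappa-1$.

Complementing states and exchanging $1$ with $X$ identifies $\cC(G^*)$ with the dual complex of $\cC(G)$. The levels of corresponding generators add up to $\frac12(|E|-v(G)-v(G^*))=g-1$. This gives the second statement.
\end{proof}

\subsection*{Local moves}
The next lemma is immediate from the definitions. Note that $\la(e)$ is $1$ if $e$ is a loop and $0$ otherwise.

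\begin{lemma}\label{lem-skein}
Let $e$ be an edge of $\Ga$. The states containing $e$ span a copy of $\rC(\Ga/e)$, with degree raised by $w(e)$ and level raised by $\la(e)$. The other states span a copy of $\rC(\Ga-e)$, with level raised by one if $e$ is negative and with no shift if $e$ is positive. For positive $e$, the first is a subcomplex and the second is the quotient. For negative $e$, the roles are reversed.
\end{lemma}

We also need versions of the first two Reidemeister moves \cite{Kho00,BN}. We include proofs, since our graphs need not be plane.

\begin{lemma}\label{lem-moves}
Let $\Ga$ be a connected signed ribbon graph.
\begin{enumerate}
\item[(a)] If $e$ is a bridge, then $\rKh^d_k(\Ga)\cong\rKh^d_k(\Ga/e)$.
\item[(b)] If $e$ is a positive separating loop, then $\rKh^d_k(\Ga)\cong\rKh^{d-1}_k(\Ga-e)$.
\item[(c)] If $e$ is a negative separating loop, then $\rKh^d_k(\Ga)\cong\rKh^{d+1}_{k-1}(\Ga-e)$.
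\item[(d)] Let $y$ be a vertex of degree two that does not carry the base point. Suppose its edges are $e\in E_-$ and $f\in E_+$, and that $\{e,f\}$ is not a cycle. Then $\rKh^d_k(\Ga)\cong\rKh^d_k(\Ga/\{e,f\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a)--(c), one of $\Ga-e$ and $\Ga/e$ is a disjoint union $\Ga_1\sqcup\Ga_2$, with the base point in $\Ga_1$. The other is the graph in the statement. Let $M=\rC(\Ga_1)$ and $N=\cC(\Ga_2)$. Multiplication by $X$ on the circles next to $e$ gives operators $x_1$ and $x_2$. These make $M$ and $N$ complexes of $V$-modules, and $N$ is free.

The complex $\rC(\Ga)$ is the cone of a merge $M\otimes N\to M\otimes_VN$ or of a split $M\otimes_VN\to M\otimes N$. The merge is onto, with kernel $(x_1-x_2)(M\otimes N)$. The split is injective, with image $(x_1+x_2)(M\otimes N)$. Since $N$ is free, the kernel of the merge and the cokernel of the split are both isomorphic to $(M\otimes N)/(x_1+x_2)$. Multiplication by $(-1)^{\ell-d}$ is a chain automorphism of $N$ that anticommutes with $x_2$, so this quotient is isomorphic to $M\otimes_VN$.

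The grading shifts do not depend on $\Ga_1$ and $\Ga_2$, and can be read off from the graphs with one edge. There the surviving class has $(d,\ell)=(0,0)$ for a bridge of either sign, $(1,0)$ for a positive loop, and $(-1,1)$ for a negative loop.

For (d), write $\rC(\Ga)=\cC_e\oplus\cC_\emptyset\oplus\cC_{ef}\oplus\cC_f$ according to $S\cap\{e,f\}$. In $\cC_\emptyset$ the boundary of $y$ is a separate circle, whose label gives a splitting $\cC_\emptyset^1\oplus\cC_\emptyset^X$. The merge $\cC_\emptyset^1\to\cC_f$ is an isomorphism, so $\cC^1_\emptyset\oplus\cC_f$ is an acyclic subcomplex. After dividing by it, $\cC_{ef}$ is a subcomplex whose quotient is the cone of the isomorphism $\cC_e\to\cC_\emptyset^X$. Finally, $\cC_{ef}=\rC(\Ga/\{e,f\})$, with no shift because $w(\{e,f\})=\la(\{e,f\})=0$.
\end{proof}

\subsection*{Two vanishing results}
The first result bounds the level and the second bounds the degree.

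\begin{proposition}\label{prop-neg}
Let $\Ga$ be a connected signed ribbon graph in which every series class has negative weight. If $\rKh_k(\Ga)\ne0$, then $k\ge\la(E)$.
\end{proposition}

\begin{proof}
We induct on $|E|$, writing $\la(\Ga)$ for $\la(E)$. If there are no edges, the homology lies in level $0$.

\smallskip\noindent{\bf Case 1:} there is a bridge $e$. The graph $\Ga/e$ satisfies the hypothesis and has $\la(\Ga/e)=\la(\Ga)$. Apply Lemma \ref{lem-moves}(a).

\smallskip\noindent{\bf Case 2:} some class consists of negative edges. Let $e$ be one of them. For every class $\alpha$, the set $\alpha\sm e$ is empty or has negative weight. By Lemma \ref{lem-minor}(b), all classes of $\Ga-e$ and $\Ga/e$ have negative weight. The graph $\Ga-e$ is connected. By Lemmas \ref{lem-skein} and \ref{lem-moves}(c), either $\rKh_{k-1}(\Ga-e)\ne0$, or $\Ga/e$ is connected and $\rKh_{k-\la(e)}(\Ga/e)\ne0$. In the first case $k\ge1+\la(\Ga-e)\ge\la(\Ga)$. In the second, $k\ge\la(e)+\la(\Ga/e)=\la(\Ga)$.

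\smallskip\noindent{\bf Case 3:} there is no bridge, and every class has edges of both signs. Lemma \ref{lem-two} gives a vertex of degree two, away from the base point, with edges $e,f$ of opposite signs. They lie in one class. This class has negative weight, so it has a third edge, and therefore $\{e,f\}$ is not a cycle. The graph $\Ga/\{e,f\}$ satisfies the hypothesis by Lemma \ref{lem-minor}(b), and has the same $\la$ as $\Ga$. Apply Lemma \ref{lem-moves}(d).
\end{proof}

\begin{proposition}\label{prop-deg}
Let $\Ga$ be a connected signed ribbon graph. If $\rKh^d_k(\Ga)\ne0$, then there is a bridgeless $U\subset E$ with $w(U)\le d$. If $k>0$, then $U$ can be taken nonempty.
\end{proposition}

\begin{proof}
We induct on $|E|$. A bridge or a positive separating loop can be removed by Lemma \ref{lem-moves}, and the set $U$ for the smaller graph also works for $\Ga$. So assume there are none.

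Suppose there is a positive edge $f$. Both $\Ga-f$ and $\Ga/f$ are connected. By Lemma \ref{lem-skein}, either $\rKh^d_k(\Ga-f)\ne0$, and we are done, or $\rKh^{d-1}_{k-\la(f)}(\Ga/f)\ne0$. In the latter case let $U'$ be the set for $\Ga/f$, and put $U=(U'\cup f)^\circ$. By Lemma \ref{lem-minor}(c), $U$ contains $U'$, so $w(U)\le w(U')+1\le d$. If $k>0$, then either $U'\neq\emptyset$ or $f$ is a loop, and so $U\ne\emptyset$.

If all edges are negative, take $U=E$. No generator has degree below $w(E)$, and $E=\emptyset$ forces $k=0$.
\end{proof}

\section{The Support of Khovanov Homology for Alternating Virtual Links}\label{sec-main}

We now prove the main theorem. The idea is to resolve positive edges of $G^\La$ until Proposition \ref{prop-neg} applies, while limiting the number of negative edges that turn into bridges.

\begin{theorem}\label{thm-main}
Let $D$ be a connected alternating virtual link diagram of genus $g$, with all-$0$ and all-$1$ Tait graphs $G$ and $G^*$. With coefficients in $\ZZ$ or in any field, $Kh^{i,j}(D)$ vanishes off the lines
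\[
j=2i-\sigma_{\xi^*}+1-2k,\qquad \nu(G)\le k\le g+1-\nu(G^*).
\]
\end{theorem}

\begin{proof}
The integral statement follows from the one for fields by universal coefficients. By Lemma \ref{lem-kappa}, it suffices to show that $\kappa(G)\ge\nu(G)$ for every connected ribbon graph $G$. Fix an admissible pair $(\La,K)$, and let $\Ga=G^\La$ and $k=\kappa(G)$. Then $\rKh_k(\Ga)\ne0$ by \eqref{same}. We must show that $k\geq\nu(\La,K)$.

Call a pair $(A,B)$ of disjoint sets of positive edges \emph{live} if $\Ga'=(\Ga-A)/B$ is connected and
\[
\rKh_{k-\la_\Ga(B)}(\Ga')\ne0 .
\]
The pair $(\emptyset,\emptyset)$ is live. Suppose $(A,B)$ is live and $f$ is a positive edge of $\Ga'$ that is not a bridge of $\Ga'$. Then $(A\cup f,B)$ or $(A,B\cup f)$ is live. If $f$ is a separating loop of $\Ga'$, this follows from Lemma \ref{lem-moves}(b). Otherwise it follows from Lemma \ref{lem-skein} and \eqref{additive}. We refer to passing to such a live pair as \emph{resolving} $f$. Throughout, $U$ denotes the set $(E\sm A)^\circ$, computed in the original graph $\Ga$.

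\smallskip\noindent{\bf Step 1.} Start from $(\emptyset,\emptyset)$. As long as $\Ga'$ has a positive non-bridge outside $K$, resolve it. When this stops, all positive non-bridges of $\Ga'$ lie in $K$. By Lemma \ref{lem-minor}(a), this stays true after any further resolutions.

So far $A$ is disjoint from $K\cup\La$. Admissibility and Lemma \ref{lem-cut} give $\La\subset(K\cup\La)^\circ\subset U$. In particular,
\begin{equation}\label{invariant}
|\La\sm U|\le|K\sm U| .
\end{equation}

\smallskip\noindent{\bf Step 2.} A positive non-bridge $f$ of $\Ga'$ is a non-bridge of $\Ga-A$, so it lies in a series class $\alpha$ \emph{of the graph $\Ga-A$}. As long as there is such an $f$ with
\[
|\alpha\cap K|\ge|\alpha\cap\La|,
\]
resolve it. If $f$ is added to $B$, then $U$ is unchanged. If $f$ is added to $A$, then $U$ becomes $U\sm\alpha$ by \eqref{remove}. Either way \eqref{invariant} is preserved. Let $(A,B)$ be the live pair at which this stops.

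\smallskip\noindent{\bf Step 3.} We claim that every series class of $\Ga'$ now has negative weight. By Lemma \ref{lem-minor}(b), applied to $\Ga-A$, such a class is a disjoint union of nonempty sets $\alpha\sm B$, with $\alpha$ a class of $\Ga-A$. If $\alpha\sm B$ has no positive edge, its weight is negative. Otherwise its positive edges are non-bridges of $\Ga'$, so they lie in $K$ by Step 1. Since Step 2 has stopped and $B$ has no negative edges,
\[
w(\alpha\sm B)\le|\alpha\cap K|-|\alpha\cap\La|<0 .
\]
This proves the claim. Proposition \ref{prop-neg} and \eqref{additive} now give
\[
k\ \ge\ \la_\Ga(B)+\la_{\Ga'}\big(E\sm(A\cup B)\big)=\la_\Ga(E\sm A).
\]

\smallskip\noindent{\bf Step 4.} Put $H=U\sm\La$. Since $U\subset H\cup\La\subset E\sm A$, we have $(H\cup\La)^\circ=U$. By Lemma \ref{lem-cut}, $\La(H)=\La\cap U$, so \eqref{invariant} reads $|\La\sm\La(H)|\le|K\sm H|$. Therefore
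\[
\nu(\La,K)\le\la_G(H)=\la_\Ga(H\cup\La)\le\la_\Ga(E\sm A)\le k. \qedhere
\]
\end{proof}

\begin{corollary}
If $D$ is an alternating virtual knot diagram, then its Rasmussen invariant satisfies
\[
-\sigma_\xi+2\nu(G^*)\le s(D)\le-\sigma_{\xi^*}-2\nu(G).
\]
\end{corollary}

\begin{proof}
By Lee's spectral sequence \cite{DKK}, the rational groups $Kh^{0,s(D)\pm1}(D)$ are both nonzero. Apply Theorem \ref{thm-main} and \eqref{signature}.
\end{proof}

The \emph{homological width} $\hw(L)$ is the number of lines from the first occupied one to the last. To a connected checkerboard colorable diagram $D$, Karimi \cite{Karimi} associates an alternating virtual diagram $D_{alt}$ with the same Khovanov homology. When $D$ is classical, the genus of $D_{alt}$ is the Turaev genus of $D$. This gives the following.

\begin{corollary}\label{cor-checker}
Let $D$ be a connected checkerboard colorable diagram of $L$, for instance a connected classical diagram. If $D_{alt}$ has genus $g$ and Tait graphs $G,G^*$, then
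\[
\hw(L)\le g+2-\nu(G)-\nu(G^*).
\]
\end{corollary}

\begin{example}\label{ex-pretzel}
Let $L$ be the connected sum of $m$ copies of the pretzel knot $P(2p+1,-2q-1,2)$, where $p\ge q\ge m$. Up to mirror image, $L$ has a signed Tait graph $G^\La$ that is a one-point union of $m$ theta graphs. Each has positive paths of lengths $2p+1$ and $2$, and a negative path of length $2q+1$. By \eqref{genus}, $g=m$.

Let $K$ be the union of the paths of length $2$. Any set $\La\sm\La(H)$ is a union of negative paths, and $|K|=2m<2q+1$. So the constraint on $H$ forces $\La(H)=\La$. Then $H\cup\La$ has a cycle in each theta graph, and $\la(H)\ge m$. Hence $\nu(G)\geq m$, and Corollary \ref{cor-checker} gives $\hw(L)\le2$.

These knots are quasi-alternating, so their thinness was known. The point is that $L$ has Turaev genus $m$ by a theorem of Jung, Kang and Kim \cite{JKK}. On every classical diagram of $L$, the Turaev genus bound is therefore at least $m+2$.
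\end{example}

\section{Sharpness and Computations}\label{sec-sharp}

In this section we construct nonzero classes on the extreme lines allowed by Theorem \ref{thm-main}. The statements hold over every field, and hence over $\ZZ$.

\subsection*{The first line}
When $\La=\emptyset$, part (b) of the next theorem is the known case of a Tait graph without loops \cite{DL}.

\begin{theorem}\label{thm-first}
Let $D$ and $G$ be as in Theorem \ref{thm-main}, and let $\La$ be a set of pairwise non-crossing loops of $G$.
\begin{enumerate}
\item[(a)] If some cycle $C$ of $G-\La$ has $|C|<|\La(C)|$, then $Kh(D)$ vanishes on the line $j=2i-\sigma_{\xi^*}+1$.
\item[(b)] If every cycle $C$ of $G-\La$ has $|C|\ge|\La(C)|+2$, then $Kh(D)$ is nonzero on this line.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Example \ref{ex-short}. For (b), each cycle of $G^\La$ is the mod $2$ sum of the lifts $C\cup\La(C)$ of one or more edge-disjoint cycles of $G-\La$. Its weight is therefore at least $2$. By \eqref{same}, Lemma \ref{lem-kappa} and the inequality $\kappa(G)\geq0$, it suffices to prove that $\rKh^0_0(\Ga)\ne0$ for every connected $\Ga$ whose cycles all have weight at least $2$.

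We induct on $|E|$. For a tree, use Lemma \ref{lem-moves}(a). Otherwise, choose a positive edge $f$ on a cycle. It is not a loop, so Lemma \ref{lem-skein} gives an exact sequence
\[
\rKh^0_0(\Ga)\longrightarrow\rKh^0_0(\Ga-f)\longrightarrow\rKh^0_1(\Ga/f).
\]
The middle group is nonzero by induction. Every cycle of $\Ga/f$ has positive weight. If $U$ is a nonempty bridgeless set in $\Ga/f$, then each of its edges lies in exactly half of its even subsets, and averaging gives $w(U)>0$. So the last group vanishes by Proposition \ref{prop-deg}, and the first is nonzero.
\end{proof}

\subsection*{An exact formula}
We say that an edge $e$ \emph{touches two circles} of a state $S$ if changing $S$ to $S\triangle e$ merges two circles.

\begin{lemma}\label{lem-class}
Let $\Ga$ be a connected signed ribbon graph, and let $U$ be a bridgeless set containing $E_-$. Suppose that every series class of the subgraph $U$ has weight at most $0$, and that every edge in $E_-\cup(E\sm U)$ touches two circles of $U$. Then $\rKh^{w(U)}_{\la(U)}(\Ga)\ne0$.
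\end{lemma}

\begin{proof}
Let $z$ be the generator in the state $U$ with all labels $X$. It has degree $w(U)$ and level $\la(U)$. Every map out of this state is a merge, so the differential kills $z$.

Enlarge $U$ to a connected spanning subgraph $\Ga_0$ without creating new cycles. The edges outside $\Ga_0$ are positive, so $\rC(\Ga_0)$ is a quotient of $\rC(\Ga)$. It suffices to show that $z$ is not a boundary in $\rC(\Ga_0)$.

Let $f_1,\dots,f_m$ be the positive edges of $U$. They form a forest, since every class of $U$ contains a negative edge. Let $\cC_t\subset\rC(\Ga_0)$ be the subcomplex spanned by the states containing $f_1,\dots,f_t$. Then $\cC_{t-1}/\cC_t$ is the reduced complex of the connected graph
\[
\Ga_t=(\Ga_0-f_t)/\{f_1,\dots,f_{t-1}\},
\]
with degree raised by $t-1$. Suppose this quotient has homology in degree $d$. Proposition \ref{prop-deg} gives a bridgeless $U'$ in $\Ga_t$ with $w(U')\le d-(t-1)$. By Lemma \ref{lem-minor}(c), the bridgeless set $U''=(U'\cup\{f_1,\dots,f_{t-1}\})^\circ$ has $w(U'')\le d$. It is a union of classes of $U$, so $w(U'')\ge w(U)$. Hence $d\ge w(U)$.

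It follows that $\rC(\Ga_0)/\cC_m$ has no homology in degree $w(U)-1$. So the inclusion $\cC_m\subset\rC(\Ga_0)$ is injective on homology in degree $w(U)$. This is the lowest degree that occurs in $\cC_m$, and so $z$ is not a boundary there.
\end{proof}

Let $P$ be a connected bridgeless plane graph, and let $T$ be a forest in $P$ such that $P-T$ has no bridges. Define
\[
\tau(P,T)=\min\{b_1(U)\ :\ U\text{ is a bridgeless subgraph of }P\text{ containing }T\}.
\]
Replace each edge of $T$ by a path of negative edges and each other edge by a path of positive edges. Suppose that all paths have length at least two, and that each negative path is longer than all the positive paths together. Call the resulting signed plane graph $\Ga$, and write $\Ga=G^\La$. Let $L$ be the classical link with signed Tait graph $\Ga$, or the alternating virtual link with Tait graph $G$. The two have the same complex up to grading shifts.

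\begin{theorem}\label{thm-exact}
In this situation $g=b_1(P)-b_1(P-T)$, $\nu(G)=\tau(P,T)$ and $\nu(G^*)=0$. The bound of Theorem \ref{thm-main} is attained:
\[
\hw(L)=g+2-\tau(P,T).
\]
\end{theorem}

\begin{proof}
The genus is given by \eqref{genus}. Write $\tau=\tau(P,T)$. Since $P$ is bridgeless, the pair $(\La,E_+)$ is admissible. Any set $\La\sm\La(H)$ is a union of negative paths, so the constraint for this pair forces $\La(H)=\La$. Then $(H\cup\La)^\circ$ subdivides a bridgeless subgraph of $P$ containing $T$. As $\Ga$ is plane, $\la_G(H)=b_1(H\cup\La)\ge\tau$. Thus $\nu(G)\ge\tau$.

Choose a subgraph of $P$ that realizes $\tau$, and let $U\subset\Ga$ be its subdivision. Every series class of $U$ contains a negative path, since otherwise we could remove the class and lower $b_1$. So every class has negative weight. A negative edge touches two circles of $U$, because it lies on a cycle of the plane graph $U$. An edge outside $U$ touches two circles, because it is not a loop and one of its ends is an isolated vertex of the state $U$. Lemma \ref{lem-class} gives $\kappa(G)\le\tau$. Since $\nu(G)\le\kappa(G)$, we obtain $\nu(G)=\kappa(G)=\tau$.

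For the same two reasons, every edge of $\Ga$ touches two circles of the state $E_+$. Hence $G^*$ has no loops. So $\nu(G^*)=0$, and $\kappa(G^*)=0$ by Theorem \ref{thm-first}(b). Lemma \ref{lem-kappa} completes the proof.
\end{proof}

\begin{example}
Let $P$ be the wheel with $m\geq3$ spokes, and let $T$ be the set of spokes. Then $g=m-1$. Adding $t$ rim edges to $T$ gives a subgraph with $b_1=t$, which is bridgeless exactly when these edges cover the rim vertices. So $\tau=\lceil m/2\rceil$, and the width is $\lfloor m/2\rfloor+1$. The genus bound is $m+1$.
\end{example}

\begin{corollary}\label{cor-NP}
Given a classical link diagram of $L$ and an integer $h$, it is NP-hard to decide whether $\hw(L)\ge h$. The same holds for alternating virtual link diagrams.
\end{corollary}

\begin{proof}
It is NP-complete to decide whether a $3$-connected cubic planar graph $Q$ has a Hamiltonian cycle \cite{GJT}. Replace each vertex of $Q$ by a triangle, let $T$ consist of one edge from each triangle, and double every edge outside $T$. The resulting pair $(P,T)$ satisfies the hypotheses above. We have $\tau(P,T)\geq1$, with equality exactly when one cycle contains $T$.

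Such a cycle passes through each triangle exactly once, because $Q$ is cubic, and so it gives a Hamiltonian cycle of $Q$. Conversely, a Hamiltonian cycle can be routed through the chosen edge of each triangle. By Theorem \ref{thm-exact}, $Q$ is Hamiltonian if and only if $\hw(L)\ge g+1$. With positive paths of length $2$ and negative paths of length $2|E(P)|+1$, the diagram is constructed in polynomial time.
\end{proof}

The last example shows that the two corrections in Theorem \ref{thm-main} are sharp simultaneously.

\begin{example}\label{ex-all}
Let $a,b,c\ge0$ and $r>\max(a,b,2)$. Let $R$ be the one-vertex graph on the torus in which one loop crosses $r$ parallel loops. Cutting along the parallel loops gives a cycle with one positive and $r$ negative edges, so $\kappa(R)=1$ by Example \ref{ex-short} and Lemma \ref{lem-class}. The dual $R^*$ is a loop crossing a cycle of length $r$, so $\kappa(R^*)=0$ by Theorem \ref{thm-first}(b). Let $\Theta$ have two vertices joined by four edges, in the same cyclic order at both. It has genus one, and neither $\Theta$ nor $\Theta^*$ has a loop, so $\kappa(\Theta)=\kappa(\Theta^*)=0$.

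Form $G$ by joining $a$ copies of $R$, $b$ copies of $R^*$ and $c$ copies of $\Theta$ at their base points. Its genus is $g=a+b+c$. The reduced complex of a join is the tensor product of the reduced complexes, and the dual of a join is the join of the duals. Hence $\kappa(G)=a$ and $\kappa(G^*)=b$.

Let $\La$ consist of the parallel loops in the copies of $R$, and let $K$ consist of the $a$ loops crossing them. Since $r>a$, the constraint on $H$ forces $H\supset K$, and so $\la(H)\ge\la(K)=a$. Thus $\nu(G)=a$, and likewise $\nu(G^*)=b$. Lines $a$ and $g+1-b$ are both occupied.
\end{example}

\begin{remark}
The loop index depends on the diagram, and the bound is not an equality for every diagram. The standard diagram of $9_{46}=P(3,3,-3)$ has $g=1$ and $\nu(G)=\nu(G^*)=0$, but this knot is thin \cite{Shu}. Its cycles satisfy $|C|=|\La(C)|$, which falls between the two cases of Theorem \ref{thm-first}.
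\end{remark}

\begin{thebibliography}{JVW90}

\bibitem[Abe09]{Abe} T.~Abe, \emph{The Turaev genus of an adequate knot}, Topology Appl. \textbf{156} (2009), 2704--2712.

\bibitem[BN02]{BN} D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem[CK09a]{CK-tree} A.~Champanerkar and I.~Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2157--2167.

\bibitem[CK09b]{CK-twist} A.~Champanerkar and I.~Kofman, \emph{Twisting quasi-alternating links}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2451--2458.

\bibitem[CKS07]{CKS} A.~Champanerkar, I.~Kofman and N.~Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. \textbf{7} (2007), 1531--1540.

\bibitem[Chm09]{Chmutov} S.~Chmutov, \emph{Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial}, J. Combin. Theory Ser. B \textbf{99} (2009), 617--638.

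\bibitem[DL14]{DL} O.~Dasbach and A.~Lowrance, \emph{A Turaev surface approach to Khovanov homology}, Quantum Topol. \textbf{5} (2014), 425--486.

\bibitem[DKK17]{DKK} H.~Dye, A.~Kaestner and L.~Kauffman, \emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots}, J. Knot Theory Ramifications \textbf{26} (2017), 1741001.

\bibitem[GJT76]{GJT} M.~Garey, D.~Johnson and R.~Tarjan, \emph{The planar Hamiltonian circuit problem is NP-complete}, SIAM J. Comput. \textbf{5} (1976), 704--714.

\bibitem[Gre10]{Greene} J.~Greene, \emph{Homologically thin, non-quasi-alternating links}, Math. Res. Lett. \textbf{17} (2010), 39--49.

\bibitem[JVW90]{JVW} F.~Jaeger, D.~Vertigan and D.~Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), 35--53.

\bibitem[JKK20]{JKK} H.~Jung, S.~Kang and S.~Kim, \emph{Concordance invariants and the Turaev genus}, arXiv:2010.00031.

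\bibitem[Kar19]{Karimi} H.~Karimi, \emph{The Khovanov homology of alternating virtual links}, arXiv:1904.12235.

\bibitem[KS26]{KS} T.~Kelom\"aki and D.~Sch\"utz, \emph{On computational complexity of Khovanov homology}, arXiv:2601.02119.

\bibitem[Kho00]{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho03]{Kho03} M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[Lee17]{CLee} C.~R.~S.~Lee, \emph{Jones slopes and coarse volume of near-alternating knots}, arXiv:1708.04900.

\bibitem[Lee05]{Lee} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[Low11]{Low} A.~Lowrance, \emph{The Khovanov width of twisted links and closed 3-braids}, Comment. Math. Helv. \textbf{86} (2011), 675--706.

\bibitem[MO08]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008), 60--81.

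\bibitem[Man05]{Man05} V.~O.~Manturov, \emph{Minimal diagrams of classical and virtual links}, arXiv:math/0501393.

\bibitem[Man07]{Man07} V.~O.~Manturov, \emph{Khovanov homology for virtual knots with arbitrary coefficients}, J. Knot Theory Ramifications \textbf{16} (2007), 345--377.

\bibitem[Nik26]{Nikonov} I.~Nikonov, \emph{On Khovanov homology of virtual links}, arXiv:2610.34438.

\bibitem[Shu11]{Shu} A.~Shumakovitch, \emph{Patterns in odd Khovanov homology}, arXiv:1101.5607.

\bibitem[Weh08]{Wehrli} S.~Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications \textbf{17} (2008), 1561--1574.

\end{thebibliography}

\end{document}
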